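# SPIRAL ORDER AT ALL POLYNOMIAL SCALES IN HEISENBERG ANTIFERROMAGNETIC CHAINS WITH FRUSTRATION AND DIMERIZATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spin-$S$ Heisenberg chain with frustration and dimerization is studied throughout its spiral region, without assuming a continuum limit. We prove that for every $K$ and all large $S$, each ground state of the infinite chain has spiral order over $S^K$ sites, and that no ground state has a gap larger than $J_2S^{-K}$. On these scales the spin response converges to that of the linearized $SO(3)$ sigma model, whose couplings are given in closed form for arbitrary dimerization. The proof is a renormalization group for real-time operators. It needs neither reflection positivity nor a sign-free representation.

PACS numbers: 75.10.Jm, 75.50.Ee, 11.10.Lm

## I. INTRODUCTION

When the classical ground state of an antiferromagnetic chain is a spiral, the unit vector of Haldane's theory [1] is replaced by a rotation matrix. The resulting $SO(3)$ non-linear sigma model (NLSM) was obtained for the undimerized chain by Rao and Sen [2] and by Allen and Sénéchal [3]. From its one-loop renormalization group (RG) flow, Ref. [2] concluded that the chain is ordered up to a length $\zeta$ with $\ln\zeta\propto S$, that Lorentz invariance emerges at long distances, and that the excitations are massive with spin $1/2$. The theory at nonzero dimerization was left open there. Later studies include continuum theories near the Néel boundary [4] and numerical work at small spin [5].

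The field theoretic conclusions assume that the lattice model follows the NLSM over distances growing faster than any power of $S$. We know of no proof of this. The Lieb-Schultz-Mattis theorem [6] says nothing about the correlation length. Infrared bounds [7] and the recent proofs of Haldane gaps [8] concern reflection positive models, and no such positivity is available in the spiral region. Rigorous spin wave expansions exist for classical models and for the quantum ferromagnet [9]. The closest work in method is that of Mishra and Senthilkumar [10], who combine current bounds with an induction over scales to prove Néel order in two and more dimensions. They use a positive path representation and a reflection positive comparison model.

In this paper we prove the assumption, for integer and half-integer spin and for every dimerization in the spiral region. The exponential law for $\zeta$ and the massive spectrum remain unproved.

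Sec. II states the results and gives the spin wave analysis. Sec. III A derives exact inequalities, using the twist behind Bloch's theorem [11], and Sec. III B uses them to fix the orientation of the spiral. In Secs. III C and III D we eliminate high frequencies with operators that annihilate low energy states, a device familiar from algebraic field theory [12]. Sec. III E closes the induction, and Sec. IV discusses its limits.

## II. CLASSICAL SPIRAL, MAIN RESULTS AND SPIN WAVE ANALYSIS

We consider
$$J_1\sum_x\big(1+(-1)^x\delta\big)\,\mathbf S_x\cdot\mathbf S_{x+1}+J_2\sum_x\mathbf S_x\cdot\mathbf S_{x+2},\qquad 1-\delta^2<\frac{4J_2}{J_1}<\frac{1-\delta^2}{\delta},\tag{1}$$
with fixed $J_1,J_2>0$ and $0\le\delta<1$. Put
$$s_x=\mathbf S_x/S,\qquad u=\sqrt{\frac{1+\delta}{1-\delta}},\qquad v=\frac{J_1\sqrt{1-\delta^2}}{2J_2}.$$
Let $x^+$ and $x^-$ be the neighbors of $x$ across the bonds $J_1(1+\delta)$ and $J_1(1-\delta)$. In units of $J_2S$, and up to a constant,
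$$H=\sum_xH_x,\qquad H_x=\frac S2T_x^2,\qquad T_x=(Ds)_x=v\,s_x+u\,s_{x^+}+u^{-1}s_{x^-}.\tag{2}$$

The inequalities in (1) say that $v,u,u^{-1}$ are the sides of a nondegenerate triangle. The classical ground states, $T_x=0$, are therefore the rotations of one planar spiral. Its angles $\theta_1,\theta_2\in(0,\pi)$ obey $v+ue^{i\theta_1}+u^{-1}e^{-i\theta_2}=0$, and its pitch per two-site cell is $q_0=\theta_1+\theta_2\in(\pi,2\pi)$.

For a pitch $q$ near $q_0$, set $\alpha_{2n}=qn$ and $\alpha_{2n+1}=qn+\theta_1$. Define vector operators $X_n,Y_n$ by
$$s_x=X_n\cos\alpha_x+Y_n\sin\alpha_x,\qquad x=2n,\ 2n+1.\tag{3}$$
They play the role of two columns of the NLSM matrix field.

The susceptibilities and stiffnesses will be
$$\chi_z=\frac2{(v+u+u^{-1})^2},\qquad \chi_\perp=\frac{A_0-\mathrm{Re}\,A_1}{A_0^2-|A_1|^2},\qquad \rho_z=2\rho_\perp=\frac{2\sin^2q_0}{v^2},\tag{4}$$
where
$$A_0=v^2+u^2+u^{-2}+2\cos^2q_0,\qquad A_1=2v\big(u\cos\theta_1\,e^{i\theta_1}+u^{-1}\cos\theta_2\,e^{-i\theta_2}\big).$$
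The subscript $\perp$ covers $x$ and $y$. With $c_a^2=\rho_a/\chi_a$, the commutator function of the linearized NLSM is
$$\Delta_a(t,n)=-\frac{i\,\mathrm{sgn}\,t}{2\chi_ac_a}\,\mathbf 1_{|n|<c_a|t|}.$$
We write $O(w)=\int dt\sum_nw(t,n)O_n(t)$ for a smeared Heisenberg operator, and $\Delta_a(w,w')=\iint w(y)\Delta_a(y-y')w'(y')$.

A ground state is a state with $\langle O^\dagger[H,O]\rangle\ge0$ for all local $O$. It has a gap $E_g$ if the left side is at least $E_g(\langle O^\dagger O\rangle-|\langle O\rangle|^2)$. Our results are as follows.

**Theorem.** *Fix $K,\nu>0$. For all sufficiently large $S$ there is a pitch $q$, with $|q-q_0|\le S^{-1/2}$, such that every ground state has these properties.*

*(i) For $|x-x'|\le S^K$,*
$$\big|\langle\mathbf S_x\cdot\mathbf S_{x'}\rangle-S^2\cos(\alpha_x-\alpha_{x'})\big|\le S^{3/2+\nu}.$$

*(ii) If it has a gap, that gap is at most $J_2S^{-K}$ in the units of (1).*

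*(iii) Let $w_1,w_2$ be fixed Schwartz functions with zero integral and compactly supported Fourier transforms. Put $L=S^K$, $w(y)=L^{-2}w_1(y/L)$ and $w'(y)=L^{-2}w_2(y/L)$. Then, uniformly in the state as $S\to\infty$,*
$$S\sum_{i=1}^3\big\langle[X^i(w),X^i(w')]+[Y^i(w),Y^i(w')]\big\rangle\to2\Delta_z(w_1,w_2)+2\Delta_\perp(w_1,w_2).$$

We now turn to the spin waves. Split the six components of $F_n=\sqrt S\,(X_n-\hat x,\ Y_n-\hat y)$ into angles and distortions,
$$\phi=\sqrt S\Big(Y^z,\,-X^z,\,\frac{X^y-Y^x}2\Big),\qquad r=\sqrt S\Big(X^x-1,\ Y^y-1,\ \frac{X^y+Y^x}2\Big).$$
The spin density $m_n=\sqrt S(s_{2n}+s_{2n+1})$ has a local current, $\partial_tm_n=j_{n-1}-j_n$. On slowly varying test functions we write this as $\partial_tm+\partial_xj=0$, with $x$ counted in cells and a smooth Fourier multiplier absorbed into $j$. A translation by one cell combined with a rotation by $q$ about $\hat z$ will be called a *screw*. It rotates $\phi,m,j$ as vectors.

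With $e_x=(\cos\alpha_x,\sin\alpha_x,0)$, write
$$\sqrt S(s_x-e_x)=\xi_x\,\hat z\times e_x+p_x\hat z+\lambda_xe_x.$$
The spin algebra gives exactly
$$[\xi_x,p_x]=i\Big(1+\frac{\lambda_x}{\sqrt S}\Big),\qquad\lambda_x=\frac{1-\xi_x^2-p_x^2-\lambda_x^2}{2\sqrt S}.\tag{5}$$
At $q=q_0$ the linearized equations are
$$\dot\xi=D^2p,\qquad\dot p=-A\xi,\qquad A_{xx'}=(D^2)_{xx'}\cos(\alpha_x-\alpha_{x'}).\tag{6}$$

The Bloch eigenvalues of $D$ are $v\pm|u+u^{-1}e^{ik}|$. The lower one has simple zeros at $k=\pm q_0$, with slopes $\pm\sin q_0/v$. Also
$$(\xi,A\xi)=\sum_x\big|u(\xi_{x^+}-\xi_x)e_{x^+}+u^{-1}(\xi_{x^-}-\xi_x)e_{x^-}\big|^2,\tag{7}$$
which is comparable to $\sum(\xi_{x+1}-\xi_x)^2$. Thus (6) is invertible at low frequency $\omega$, except near $k=0,\pm q_0$.

Near each of these points, three of the four Bloch amplitudes can be eliminated with smooth coefficients. The fourth is $\phi^z$ or $\phi^x\pm i\phi^y$, up to a smooth factor equal to one at that point. For slowly varying test functions, and modulo (6), one obtains for each component
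$$\begin{aligned}\Box\phi\equiv(\chi\partial_t^2-\rho\partial_x^2)\phi&=O(\partial^3)\phi,&\qquad m&=\chi\partial_t\phi+O(\partial^2)\phi,\\ j&=-\rho\partial_x\phi+O(\partial^2)\phi,&r&=O(\partial)\phi.\end{aligned}\tag{8}$$

The coefficients arise as follows.

- Minimizing (7) at a fixed twist per cell gives $\rho_z$. The squared slope of the eigenvalue of $D$ is $\rho_\perp$.
- Solving $p=D^{-2}\dot\xi$ at $k=0$ gives $\chi_z$ and $m^z$.
- Solving $\xi=-A^{-1}\dot p$ at $k=q_0$ gives $\chi_\perp$ and $m^{x,y}$. In the basis $e^{i\alpha_x}$, the matrix $A(q_0)$ has diagonal entries $A_0$ and off-diagonal entries $A_1,\bar A_1$.
- Conservation on both branches $\omega\approx\pm ck$ fixes $j$ to first order. Finally, $r$ vanishes on infinitesimal rotations.

At $\delta=0$, Eq. (4) gives $c_\perp^2/c_z^2=[1+(1-v)^2]/2<1$, in agreement with Ref. [2].

## III. RENORMALIZATION GROUP FOR THE QUANTUM CHAIN

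We work in the direct sum of the GNS spaces of all ground states. There $H\ge0$, and rotations, cell translations and time reversal act and commute with $H$. Let $P_E$ project onto energies at most $E$. A vector in its range is said to have energy $\le E$.

All objects depend on $S$. Following Ref. [13], $a\prec a'$ means $|a|\le S^\sigma a'$ for every $\sigma>0$ and large $S$. Below, $O(\cdot)$ allows this factor, except in Lemma 1. *Negligible* means smaller than every power of $1/S$. Degrees of polynomials and numbers of iterations are always bounded independently of $S$.

### A. Exact Inequalities

**Lemma 1.** *For real $f$, and $Z=F^\alpha(f)=\sum_nf(n)F^\alpha_n$,*
$$H_x\le C(1+H),\qquad\pm j^a(f)\le H+C\|f\|_2^2,\qquad\pm i[H,Z]\le H+C\|f\|_2^2.\tag{9}$$
*Moreover $\|[s^a_x(t),s^b_{x'}]\|\le Ce^{C|t|-|x-x'|}$, and all time derivatives of $s_x$ are bounded uniformly in $S$.*

*Proof.* The unitary $e^{iZ}$ rotates spins by angles $O(f/\sqrt S)$, so $\|[Z,[Z,H]]\|\le C\|f\|_2^2$. The third inequality follows from $e^{\mp iZ}He^{\pm iZ}\ge0$.

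For the second, take $f$ finitely supported and rotate cell $n$ about the axis $a$ by $\mp S^{-1/2}\sum_{n'<n}f(n')$. Far to the right, bring the angle linearly to a multiple of $2\pi$ over $M$ cells, so that the operation is local. This ramp can go up or down, and its first order energy has opposite signs in the two cases. Choose the nonpositive one. Its second order energy is $O(S/M)$. The rest of the twist contributes $\mp\langle j^a(f)\rangle+O(\|f\|_2^2)$. Now use $H\ge0$ and let $M\to\infty$.

For the first we use a hole-filling argument. In a unit vector of finite energy let $G_R=\sum_{|x|\le R}\langle H_x\rangle$, with $R\ge2$. Measure the spins with $|x|\le R+1$ in coherent states [14] and prepare them in the observed directions. This multiplies each measured spin by $S/(S+1)$, and changes each $\langle H_x\rangle$ by $O(1)$.

The triangle is nondegenerate. Hence the two leftmost directions lie within $C|T_{-R}|$ of an exact spiral, and the two rightmost within $C|T_R|$ of another, with $T$ evaluated on the observed directions. Rotate all spins with $x\ge R$ so that the two spirals coincide, removing the rotation far away by the ramp above. Then place the spins with $|x|<R$ on this spiral. Apart from the ramp, these moves leave the terms with $|x|>R$ unchanged. Positivity gives
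$$G_R\le\langle H\rangle+CR+C(G_R-G_{R-1}).$$
Thus $G_{R-1}\le(1-1/C)G_R+\langle H\rangle+CR$. Iteration, with $G_R\le CSR$, bounds $G_1$.

Finally, $\dot s_x$ is a finite sum of cross products of bounded spins. This bounds the time derivatives, and Gronwall's inequality gives the Lieb-Robinson bound [15]. ∎

### B. States With A Fixed Frame

A *test function at scale $l$ within $R$* has $\|w\|_1\prec1$ and Fourier support in $|\omega|,|k|\prec1/l$. In addition, all moments of $|w|$ outside some radius $\prec R$ are negligible. We call $F^\alpha(w)$ a *leg*. It changes the energy by $\prec1/l$.

An *$l$-average* is $F^\alpha(f)$ at time zero, with a real $f(n)$ obeying the same conditions in space. Then $\|f\|_\infty\prec1/l$. Multiple commutators of $l$-averages have norm $\prec1$, and their double and higher commutators with $H$ have norm $\prec1/l$.

With $\nabla$ the lattice difference, the infrared bound we aim at is
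$$\|P_E\,\nabla F(f)\,P_E\|\prec1/l\quad\text{for all $l$-averages and all }E\prec1/l.\tag{$A_l$}$$
Since $T_x=0$ is a linear recursion solved by constant $X,Y$, the operator $\nabla F_n$ is a combination of $\sqrt S\,T_{2n+1}$ and $\sqrt S\,T_{2n+2}$, up to $O(\kappa)$, where
$$\kappa=\sqrt S\,|q-q_0|.$$
We shall always have $\kappa\le1$, so (9) gives $(A_1)$.

For the rest of this subsection, $\beta$ is a fixed positive power of $S$, $l$ is a power of $\beta$, and $h=\beta^{10}$. We assume $(A_{l'})$ with the weaker right side $\beta/l'$ for $l'=1,\beta,\dots,l$. Averages and legs have scale $l$ and lie within $\beta l$.

Call a vector $\psi$ *$l$-tame* if its energy is $\prec1/l$ and, for every $k\ge0$ and all averages,
$$\|Z_1\cdots Z_k\psi\|\prec h^k.\tag{10}$$
Call an operator *regular of size $\mu$* if its $k$-fold commutators with averages have norm $\prec\mu\beta^{3k}$ for all $k\ge0$. Sizes multiply under products. Below, $g$ and $g_1$ are smooth cutoffs of $H$ on a scale between $1/l$ and $O(1/l)$, with $g_1g=g$.

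**Lemma 2.**

*(a) It suffices to check (10) for the six averages $Z^\alpha=F^\alpha(f_0)$ formed with one $f_0$ of sum one. In particular, $\beta l$-tame vectors are $l$-tame. Tameness is preserved by time translations and screws over distances $\prec\beta l$, by rotations through angles $\prec h/\sqrt S$, and by legs divided by $h$.*

*(b) Let $\psi$ be a unit vector of energy $\prec1/l$, with $g\psi=\psi$. If $gBg$ is regular of size $\mu$, then $\langle\psi,B\psi\rangle$ equals, up to $O(\mu\beta^3/h)$, an average of expectations of $B$ in rotated unit $l$-tame vectors. Such vectors exist.*

*Proof.* We first record three facts.

(R1) Commutators of averages are regular of size 1. So are smooth compactly supported functions of $(Z-z)/h$, by their Fourier representation.

(R2) The operator $g\,e^{itH}$ is regular of size 1 for $|t|\prec\beta l$. Indeed, by (9), commutators of $lH$ with averages are form bounded by $O(1)(1+lH)$. A $k$-fold commutator of $(lH-z)^{-1}$ therefore has norm $\prec|\mathrm{Im}\,z|^{-k-1}$ for $|z|\prec1$. The Helffer-Sjöstrand formula [16] writes a function of $lH$ as an integral of resolvents, with a weight bounded by $|\mathrm{Im}\,z|^{k+1}$ times its first $k+2$ derivatives. This costs $\beta^{k+2}\le\beta^{3k}$ for $k\ge1$.

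(R3) If $Z=F^\alpha(f)$ and $\sum f=0$, then $Zg$ is regular of size $\beta^3$. Here $f$ is $\beta l$ times the gradient of an averaging function, so $\|g_1Zg\|\prec\beta^2$. Then use $Zg=g_1Zg+[Z,g_1]g$. For $k$ commutators write $g=g_1^kg$. In each term one cutoff is untouched, and $Z$ can be commuted up to it.

For (a), call a vector confined if (10) holds for the $Z^\alpha$. Regular operators of size 1 preserve confinement, since $\beta^3\le h$. Consider finite sums of vectors $Bg\psi$, with $B$ regular of size 1 and $\psi$ confined. Every average is $cZ^\alpha+Z_0$, with $c\prec1$ and $Z_0$ of zero sum. Commute it through $B$ and use
$$Z_0g=(Z_0g_1)g,\qquad Z^\alpha g=gZ^\alpha+[Z^\alpha,g_1]g+g_1[Z^\alpha,g].$$
Thus an average divided by $h$ preserves this class, which proves (10). Time translations are covered by (R2). Screws and rotations act affinely on averages. A leg acts on a low energy vector as $\int dt\,g_1e^{itH}F(w(t,\cdot))e^{-itH}g$, which proves the last claim.

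For (b), take a real smooth bump $\Gamma$ with $\int\Gamma^2=1$, and set
$$M_z=\prod_{\alpha=1}^6h^{-1/2}\,\Gamma\big((Z^\alpha-z^\alpha)/h\big),\qquad z\in\mathbb R^6.$$
Then $\int M_z^\dagger M_z\,dz=1$. Integration over one $z^\alpha$ averages conjugations by $e^{i\sigma Z^\alpha}$, with mean $|\sigma|$ of order $1/h$. Hence
$$\int M_z^\dagger\,gBg\,M_z\,dz=gBg+O(\mu\beta^3/h).$$
This is the required average over the normalized vectors $\psi_z\propto gM_z\psi$. Taking $B=1$ shows that the total weight is $1+O(\beta^3/h)$.

The range of $z$ has polynomial volume, so we may discard those $z$ with $\|gM_z\psi\|<S^{-A}$, for a fixed large $A$. The untouched-cutoff argument of (R3) bounds a monomial $\mathcal M$ of degree $k$ in $Z-z$ by $\|\mathcal M\,gM_z\|\prec h^k$. Thus $\|\mathcal M\psi_z\|\prec S^Ah^k$. Iterating $\|\mathcal M\psi_z\|^2\le\|\mathcal M^\dagger\mathcal M\psi_z\|$ removes the factor $S^A$.

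So $\psi_z$ is tame with $F$ replaced by $F-z$. Part (a) holds equally for $F-z$. Descending to scale 1 gives $\|(F_0-z)\psi_z\|\prec h$. Also $s_x^2=1+1/S$, and (9) gives $\langle s_0\cdot s_1\rangle=\cos\theta_1+O(S^{-1/2})$. Hence $(\hat x,\hat y)+z/\sqrt S$ lies within $O(h/\sqrt S)$ of an orthonormal pair. A rotation makes $\psi_z$ tame. ∎

For $B=\nabla F(f)$, (R3) gives $\mu=\beta^3/l$, and the error in (b) is below $1/l$. Since $B$ is a vector under rotations, **it suffices to verify $(A_l)$ for expectations in tame vectors.** In such expectations an average can be replaced by a leg, using a time kernel whose Fourier transform is one on the relevant energies.

### C. Normal Ordering And The First Step

A *polynomial* is a sum or integral of ordered products of legs. Its norm $\|P\|_h$ is the total absolute coefficient, with weight $h^k$ for a product of $k$ legs. Lemma 2 gives $\|P\psi\|\prec\|P\|_h$ on tame vectors.

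We write $B\simeq\mu\mathcal P_l$ if, for every $E\prec1/l$ and every $A$, there is a polynomial $P$ in legs of $\phi$ at scale $l$ such that
$$\|P\|_h\prec\mu,\qquad|\langle\psi',(B-P)\psi\rangle|\le S^{-A}.$$
Here $\psi$ is any $l$-tame vector, $\psi'$ is any unit vector, and both have energy $\le E$. At $l=1$ we use legs of $\xi,p$ instead.

Such relations can be substituted into products, working from right to left. Legs on the right preserve tameness. Factors on the left change the energy by $\prec1/l$ and have polynomially bounded norm, so they only change the required $E$ and $A$. Every recursion below gains a fixed power of $S$, and therefore reaches a given accuracy in boundedly many steps.

Put $L=\beta l$, and call the legs at scale $l$ within $L$ *fine*.

**Lemma 3.** *Let $\mu$ be a fixed negative power of $S$, or smaller. Suppose that:*

*(a) the commutator of two fine legs is $\simeq$ a number $O(h^2)$ plus $\mu\mathcal P_l$;*

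*(b) a fine leg of frequency $\prec1/L$ is $\simeq$ a sum of $\phi$-legs at scale $L$ plus $\mu\mathcal P_l$.*

*Then every polynomial in fine legs obeys, on $L$-tame vectors,*
$$P\simeq P^\flat+\mu\|P\|_h\,\mathcal P_L,\qquad\|P^\flat\|_h\prec\|P\|_h.$$
*Here $P^\flat$ is a sum of terms in which some pairs of legs are replaced by numbers, and the remaining legs by their parts at scale $L$.*

*Proof.* Given $E$, take $\Omega=2\max(E,1/L)$. Split each leg smoothly into a part that lowers the energy by at least $\Omega$, a part that raises it by at least $\Omega$, and a part with $|\omega|\le2\Omega$. A dyadic decomposition shows that the filters have logarithmic $L^1$ norms, so the parts are fine legs.

Since $H\ge0$, the lowering parts annihilate $\psi$, and the raising parts annihilate $\psi'$ from the right. Commute them to the two ends using (a), and apply (b) to the remaining legs. The terms without $\mu$ form $P^\flat$. The others form a polynomial in fine legs of norm $\prec\mu\|P\|_h$, to which we apply the same procedure. ∎

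We now fix the scales:
$$b=S^\eta,\qquad\epsilon=b^{-10},\qquad l_1=b^{20},\qquad l_2=l_1^{C_0+2}.$$
The integer $C_0$ is an absolute constant, specified in the next proof. Choose $\eta$ so small that $l_2^{C_0+1}\le\sqrt S$, $l_1\le S^K$ and $b^4\le S^\nu$, with $K/\eta$ an integer. All scales will be powers of $b$. Unless stated otherwise, $\beta=b$ and $h=1/\epsilon$. We consider only pitches with $\kappa\prec1/l_2$.

For a real number $j_*$, define componentwise
$$N_0=m-\chi\partial_t\phi,\qquad N_1=j+\rho\partial_x\phi-j_*\hat z.$$
The statement that the chain follows the NLSM at scale $l$ is that, for some $j_*$,
$$\begin{gathered}N_0(w),\ N_1(w)\simeq\frac\epsilon l\,\mathcal P_l,\qquad r(w)\simeq\epsilon\mathcal P_l,\\ [\phi^a(w),\phi^b(w')]\simeq\delta_{ab}\Delta_a(w,w')+\epsilon\mathcal P_l.\end{gathered}\tag{$H_l$}$$
All test functions, including those in the polynomials, have scale $l$ and lie within $l$.

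Any $w$ at scale $l$ is a superposition $\int w(y)\,w_0(\cdot-y)\,dy$, where the Fourier transform of the kernel $w_0$ equals one on the Fourier support of $w$. We take $w_0$ real, even and at scale $l$. By screws and time translations, the first line of $(H_l)$ extends to test functions within $bl$.

**Proposition 1.** *For $q=q_0$, $(A_l)$ holds for $l\le l_2$. For any admissible $q$, the bounds $(A_l)$ for $l\le l_1$ imply $(H_{l_1})$.*

*Proof.* Let $b\le l\le l_2$. Use Sec. III B with $\beta=l$ and weight $l^{10}$. Its hypothesis follows from $(A_1)$. By Lemma 1, a sharp-time field equals a leg at scale 1 up to a negligible operator.

The exact equations of motion differ from (6) by quadratic polynomials whose terms contain $S^{-1/2}$, $\kappa$ or $\lambda$. We eliminate $\lambda$ by iterating (5). Within distance $l$, the same description applies to the differences between $F,m,j$ and their linear parts at $q_0$. The constant part of $m$ oscillates and is removed by the band limit, while that of $j$ is $O(\kappa)$.

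The inversions in Sec. II cost a fixed power of $l$. Thus hypothesis (b) of Lemma 3, and the last three relations in (8), hold with errors $\mu_1\mathcal P_1$, where
$$\mu_1=(S^{-1/2}+\kappa)\,l^{C_0}.$$

The propagator of (6) is bounded by $Ce^{C|t|-|n|}$. It is also bounded by $C(1+|t|)^3$, because its generator is a bounded $4\times4$ Bloch matrix with imaginary eigenvalues. Use Duhamel's formula to express one field at the time of another. Their commutator is then its linear value, an equal-time correction given by (5), and a commutator with the small nonlinear terms. Iteration proves hypothesis (a), with numbers $\prec l^3$ and error $\mu_1\mathcal P_1$. We take $C_0$ large enough for these finitely many power losses.

For $\phi$-legs at scale $l$, the linear commutator comes from the poles $\omega=\pm ck(1+O(k))$ in (8), with residues $(1+O(k))/2\chi\omega$. Integration over $|k|\prec1/l$ shows that it differs from $\delta_{ab}\Delta_a$ by $O(1/l)$.

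For $q=q_0$ we have $\mu_1\le1/l$. In a tame vector, $\langle j(w)\rangle\prec1/l$ by (9). First derivatives of $\phi$ have expectation $\prec1$ by $(A_1)$ and (9), so second derivatives have expectation $\prec1/l$. Eq. (8) now bounds $\langle\partial_x\phi(w)\rangle$ and $\langle\partial_xr(w)\rangle$ by $O(1/l)$. This proves $(A_l)$.

At $l=l_1$ we have $\mu_1\prec l_1^{-2}$. Lemma 3 converts the error polynomials to scale $l_1$. Reducing the weight from $l_1^{10}$ to $h$ only decreases their norms and the class of tame vectors. The derivative remainders in (8) have norms $h/l_1^2=\epsilon/l_1$ for $N_0,N_1$, and $h/l_1=\epsilon$ for $r$. Thus $(H_{l_1})$ holds with $j_*=0$. ∎

### D. The Renormalization Group Step

**Proposition 2.** *Let $l\ge l_1$. If $(A_{l'})$ holds for $l'\le l$, then $(H_l)$ implies $(H_L)$, where $L=bl$.*

The essential point is that $\epsilon$ is not multiplied by a power of $b$. Lemma 2 is available at scale $L$, because $(A_l)$ implies $(A_L)$ with a loss of $b$.

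*Proof. Step 1: the hypotheses of Lemma 3.* Spin conservation gives the exact identity
$$\phi(\Box G)=N_0(\partial_tG)+N_1(\partial_xG).\tag{11}$$
Let a fine leg have $|\omega|\le2\Omega$, where $1/L\le\Omega\prec1/L$. Its part with $|k|\ge C\Omega$ has the form $\phi(\Box G)$ with $\|\partial G\|_1\prec L$, and so is $\simeq\epsilon b\,\mathcal P_l$. The other part has scale $L$. This proves (b). It also shows that the uncontracted legs in $P^\flat$ are $\phi(w*\varrho)$, for one kernel $\varrho$ at scale $L$ with integral one.

For (a), let $W_+$ and $W_-$ solve $\Box W_\pm=w$ and vanish in the far future and the far past, respectively. Put $W=W_+-W_-$. Let $\vartheta(t)$ rise from 0 to 1 near a time $t_0$, with $\vartheta'$ a band-limited bump at scale $l$. For $G=\vartheta W_++(1-\vartheta)W_-$, Eq. (11) gives $\phi(w)=d+e$, where
$$d=m(\vartheta'W)-\chi\phi(\vartheta'\partial_tW),\qquad e=N_0(\partial_tG-\vartheta'W)+N_1(\partial_xG).\tag{12}$$
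For a fine leg, $|W_\pm|\prec1$, their derivatives are $\prec1/l$, and $G$ lies within $L$. Hence $e\simeq\epsilon b^2\mathcal P_l$.

By superposition we may take $w'$ within $l$ of a point at time $t_0$. By Lemma 1, only the part of $d$ within $l$ of that point contributes to $[d,\phi(w')]$. That part is a sum of legs plus $\epsilon\mathcal P_l$, so $(H_l)$ evaluates the commutator as its free value plus $\epsilon\mathcal P_l$. The free value is $\delta_{ab}\Delta_a(w,w')$, since (12) holds for the free field with $e=0$.

The term $[e,\phi(w')]$ reduces to further commutators of fine legs, with a factor $\epsilon b^2$. Iterating,
$$[\phi^a(w),\phi^b(w')]\simeq\delta_{ab}\Delta_a(w,w')+\epsilon b^2\mathcal P_l\tag{13}$$
for all fine legs. The number on the right is $\prec1$. Lemma 3 therefore applies with $\mu=\epsilon b^2\le1/b$. It immediately gives $r(w)\simeq\epsilon\mathcal P_L$ at scale $L$.

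*Step 2: the relevant terms.* Let $N$ be a component of $N_0$ or $N_1$. Apply Lemma 3 to $N(w_0)$, whose polynomial has its legs $w_i$ within $l$. Each $w_i*\varrho$ equals $(\int w_i)\varrho$ plus $b^{-1}$ times a test function at scale $L$. Therefore
$$N(w_0)\simeq\frac\epsilon l\,V\big(\phi(\varrho)\big)+\frac\epsilon L\,\mathcal P_L,\qquad\|V\|_h\prec1,\tag{14}$$
where $V$ is a polynomial in three variables. We may order it symmetrically, by (13) and $\Delta_a(\varrho,\varrho)=0$. This term could be $b$ times larger than $(H_L)$ allows. We show that symmetry forbids this.

Take a unit $L$-tame vector $\psi$ and rotate it through the vector angle $\tau/\sqrt S$, with $|\tau|\le h$. It remains tame. The operators $m$, $j$ and $\partial F$ transform linearly, and their expectations at scale $l$ are $\prec h/l$. Hence $\langle N(w_0)\rangle$ changes by $O(h^2/l\sqrt S)$, which is $O(\epsilon/L)$.

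On the other hand, $\langle V(\phi(\varrho))\rangle$ becomes $\langle V(\phi(\varrho)+\tau)\rangle+O(h/\sqrt S)$. Thus (14) gives
$$\langle V(\phi(\varrho)+\tau)\rangle_\psi-\langle V(\phi(\varrho))\rangle_\psi\prec1/b\qquad(|\tau|\le h).$$
The left side is a polynomial in $\tau/h$ of bounded degree, so its coefficients are $\prec1/b$. They are related to those of $V$ by a triangular system with unit diagonal, whose entries are bounded moments of $\phi(\varrho)/h$. Descending in degree, we find that the nonconstant part of $V$ has norm $\prec1/b$.

It remains to treat the constant term in (14). Up to $O(\epsilon/L)$, it equals $\langle N(w_0)\rangle$ in every unit $L$-tame vector. Two symmetries restrict it.

- A screw rotates the constants by $q$ about $\hat z$. It also shifts $w_0$ by one cell, which changes $\langle N(w_0)\rangle$ by $O(\epsilon/l^2)$. Since $q$ stays away from $0$ modulo $2\pi$, the $x$ and $y$ constants are $O(\epsilon/L)$.
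- Time reversal followed by a rotation through $\pi$ about $\hat z$ preserves tameness and reverses $N_0^z(w_0)$. That constant is also $O(\epsilon/L)$.

The constant in $N_1^z$ is absorbed into $j_*$. Superposing translates of $w_0$ proves the first line of $(H_L)$. The new $j_*$ can be defined by the expectation of one fixed test function in one fixed tame vector. Changing $E$, $A$ or $w_0$ then alters the constant only by $O(\epsilon/L)$.

*Step 3: the commutator.* Let $w,w'$ have scale $L$. Use (12) for both, with $t_0=0$ and the same step $\vartheta$ at scale $l$. Then
$$[\phi(w),\phi(w')]=[d,d']+[e,\phi(w')]+[\phi(w),e']-[e,e'].\tag{15}$$
Derivatives of $W_\pm$ are now $\prec1/L$. So the test functions in $e$ have $L^1$ norm $\prec L$, and $e\simeq\epsilon b\,\mathcal P_l$. By (13), the last term of (15) is $\simeq\epsilon^2b^2\mathcal P_l$.

Between vectors of energy $\prec1/L$, only frequencies $\prec1/L$ of $e$ contribute to $[e,\phi(w')]$. Its test functions already have scale $L$ in space. After smoothing them in time, Step 2 gives $e\simeq\epsilon\mathcal P_L$ up to a number. By (13) and Lemma 3, both middle terms of (15) are $\simeq\epsilon\mathcal P_L$.

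For $[d,d']$, write $d'$ as a superposition of translates of $m(w_0)$ and $\phi(w_0)$. Their total weights are $\prec L$ and $\prec1$, respectively, and
$$m(w_0)\simeq l^{-1}(\text{leg}+\epsilon\mathcal P_l).$$
For a translate centered at $y$, locality again keeps only the part of $d$ within $l$ of $y$. There $W=W(y)+O(1/b)$. Inside the commutator we can therefore replace $d$ by
$$W(y)\,Q+b^{-1}(\text{legs}+\epsilon\mathcal P_l),$$
where $Q=\sum_nm_n$ is the conserved generator of rotations.

By $(H_l)$, the second term contributes its free value and an error of total norm $\prec b^{-1}(L/l)\epsilon=\epsilon$. The commutators with $Q$ are known exactly. They differ from their free values by $S^{-1/2}$ times components of $m(w_0)$ or $F(w_0)$, for a total norm $\prec bh/\sqrt S\le\epsilon$.

The free values sum to $\delta_{ab}\Delta_a(w,w')$, as in Step 1. Lemma 3 converts the remaining errors to $\epsilon\mathcal P_L$. ∎

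### E. Shift Of The Pitch And Proof Of The Theorem

**Proposition 3.** *Suppose $(A_l)$ holds at pitch $q$ for $l\le\Lambda$, where $\Lambda\ge l_2$. Then it holds for $l\le b\Lambda$ at a pitch $q'$ with $\sqrt S\,|q'-q|\prec1/\Lambda$.*

*Proof.* Propositions 1 and 2 give $(H_L)$ at $L=b\Lambda$. Put $\kappa'=j_*/\rho_z$. The current bound in (9) shows that, in every unit $L$-tame vector,
$$\langle\partial_x\phi(w)\rangle=\kappa'\hat z\int w+O(1/L),\qquad\langle\partial_xr(w)\rangle=O(\epsilon/L).\tag{16}$$
By $(A_\Lambda)$, $\kappa'\prec1/\Lambda$. Set $q'=q+\kappa'/\sqrt S$.

The new frame is $(X'_n,Y'_n)=R_n(X_n,Y_n)$, where $R_n$ mixes the two vectors through the angle $(q'-q)n$. Thus
$$\nabla F'_n=R_{n+1}\nabla F_n+\sqrt S\,(\nabla R_n)(X_n,Y_n).$$
The last term has norm $O(1/\Lambda)$, so all earlier bounds $(A_l)$ persist. Within distance $L$, averages of $F'$ are combinations of averages of $F$ plus numbers $O(b)$, and conversely. The two pitches therefore have the same tame vectors.

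In these vectors, the last term cancels $\kappa'\hat z$ in (16). Its remaining part, and the effect of $R_{n+1}-1$, are $O(bh/L\sqrt S)$. Hence $\langle\nabla F'(f)\rangle\prec1/L$, and Lemma 2 gives $(A_L)$. ∎

Start from Proposition 1 and apply Proposition 3 a bounded number of times. We obtain one pitch, with $\kappa\prec1/l_2$, for which $(A_l)$ holds at all scales up to some $\Lambda\ge S^{K+1}$. Propositions 1 and 2 then give $(H_l)$ for $l_1\le l\le\Lambda$. Let $\psi_0$ be the vector of any ground state.

*Proof of (i).* For $|n-n'|\le\Lambda$, write $F_n-F_{n'}$ as a telescoping sum of differences of averages at successive scales. Each has zero sum, so (R3) gives
$$\|(F_n-F_{n'})\psi_0\|\prec b^3.$$
By $s_x^2=1+1/S$ and (9), the expectations of $X_n^2$, $Y_n^2$ and $X_n\cdot Y_n$ are $1$, $1$ and $0$, up to $O(S^{-1/2})$. Substitution in (3) gives
$$\langle s_x\cdot s_{x'}\rangle=\cos(\alpha_x-\alpha_{x'})+O(b^3/\sqrt S),$$
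which proves (i).

*Proof of (ii).* Let $\bar X$ be the mean of $X_n$ over $\lfloor\Lambda\rfloor$ consecutive cells. The estimates just proved give $\langle\bar X^2\rangle\to1$. The double commutator gives
$$\sum_i\langle\bar X^i[H,\bar X^i]\rangle\le\frac C{S\Lambda}.$$
A gapped state has $\langle\bar X\rangle=0$, by the usual Goldstone argument [17]. Indeed, a rotation generator cut off linearly over $M$ sites has variance at most $CS/(ME_g)$. This vanishes as $M\to\infty$, so the state is rotation invariant. It follows that $E_g\le C/(S\Lambda)$. Restoring the unit $J_2S$ proves (ii).

*Proof of (iii).* Call the operator in question $B$. It is rotation invariant. Write each time slice of $F(w)$ as a multiple of $Z^\alpha$ plus an average of zero sum. Since $\int w=0$, (R2) and (R3) show that $F(w)g$ is regular of size $b^3$. Thus $gBg$ is regular of size $b^6$.

Lemma 2(b) reduces $\langle B\rangle$ to expectations in $L$-tame vectors, with error $O(b^9/h)=O(1/b)$. In terms of $\phi$ and $r$, $B$ is twice the commutator of $\phi^z$, plus those of $\phi^x$ and $\phi^y$, plus terms quadratic in $r$. By $(H_L)$ its expectation is $2\Delta_z+2\Delta_\perp+O(\epsilon)$. Finally, $\Delta_a$ is scale invariant. ∎

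## IV. DISCUSSION

We have shown that spiral order in the quantum chain survives beyond every power of $S$, and that any gap is smaller than every inverse power. This holds for all ground states, including those that break translation symmetry. Limits of ground states of long rings are ground states in our sense. Part (i) therefore also holds for sufficiently long rings, and part (ii) bounds the upper limit of their gaps.

Part (iii) derives the linearized NLSM from the lattice model, with the couplings (4) at arbitrary dimerization. At $\delta=0$ the two velocities keep their distinct classical values. The Lorentz invariance predicted in Ref. [2] can therefore emerge only beyond all polynomial scales, as is consistent with a one-loop flow governed by $(\ln l)/S$.

The argument does not reach the predicted law $\ln\zeta\propto S$. Each RG step loses a factor $S^{o(1)}$, which conceals the running of the couplings and restricts us to boundedly many steps. We have not estimated how large $S$ must be, and we have not treated the Néel and colinear regions or the boundaries of the spiral region. The existence of a gap and of spin-$1/2$ excitations depends on the strong coupling regime and remains open.
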